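# The decay laws of Navier–Stokes and Navier–Stokes–Coriolis flows in $\dot H^{1/2}(\mathbb R^3)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikeda, Kosloff, Niche and Planas proved that $\|u(t)\|_{\dot H^{1/2}}^2\lesssim(1+t)^{-\min\{3/2+q^*,1\}}$ for small data with decay character $q^*$. We determine all possible decay laws, for global solutions of any size and for every rotation speed. Every nonzero global solution equals a linear flow with a modified datum, up to an error $O(\|u(t)\|^p)$ with any prescribed $p<2$. Conversely, every linear flow arises in this way. In particular, there are finite-energy Navier–Stokes flows on $\mathbb R^3$ that decay exponentially, and they are dense among global solutions. We also give the sharp form of the decay character estimate. With rotation and $q^*>3/2$, the rate $t^{-3}$ is exact unless the energy tensor is isotropic at every instant.

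## 1. Introduction

### 1.1. Setting

For any $\Omega\in\mathbb R$, including $\Omega=0$, consider on $\mathbb R^3$
$$\partial_tu-\Delta u+\Omega e_3\times u+(u\cdot\nabla)u+\nabla\pi=0,\qquad \operatorname{div}u=0,\qquad u(0)=u_0 .$$

The Fourier transform is unitary, and $\omega=\xi/|\xi|$. We write $A=-\Delta$, $\Lambda=A^{1/2}$ and $\|f\|_\sigma=\|\Lambda^\sigma f\|_{L^2}$. The projection onto frequencies $|\xi|\le\rho$ is $P_\rho$. A field is *band-limited* if $f=P_\rho f$ for some $\rho$.

Throughout, $X$ is the Hilbert space of real divergence-free fields in either $\dot H^{1/2}$ or $H^{1/2}$. Its norm is, respectively,
$$\|f\|=\|f\|_{1/2}\qquad\text{or}\qquad\|f\|=(\|f\|_0^2+\|f\|_{1/2}^2)^{1/2}.$$

Let $\mathbb P$ be the Leray projector, $N(u,v)=-\mathbb P\operatorname{div}(u\otimes v)$ and $N(u)=N(u,u)$. The operator $Jf=\mathbb P(e_3\times f)$ acts on $X$ by $\widehat{Jf}=\omega_3\,\omega\times\hat f$. It is bounded and skew-adjoint, and it commutes with $\Lambda$. The linear flow $S(t)=e^{-tA}e^{-t\Omega J}$ therefore satisfies
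$$|\widehat{S(t)f}(\xi)|=e^{-t|\xi|^2}|\hat f(\xi)|.\tag{1}$$
On band-limited fields, $S(t)$ is also defined for $t<0$.

A *global solution* is a function $u\in C([0,\infty);X)$ with $\Lambda u\in L^2_{\rm loc}([0,\infty);X)$ and
$$u(t)=S(t)u_0+\int_0^tS(t-s)N(u(s))\,ds .$$
Let $\mathcal G\subset X$ be the set of data of global solutions. It is open and contains a ball around $0$ (Section 2).

The field $\Lambda^{1/2}u_0$ has *decay character* $q^*\in(-3/2,\infty)$, in the sense of [4], if
$$\ell:=\lim_{\rho\to0}\rho^{-2q^*-3}\|P_\rho u_0\|_{1/2}^2\in(0,\infty).\tag{2}$$

### 1.2. Previous results

**The critical space.** Gallagher, Iftimie and Planchon [14] proved that $\|u(t)\|_{1/2}\to0$ for every global solution when $\Omega=0$. The main theorems of Ikeda, Kosloff, Niche and Planas [1] state that
$$\|u(t)\|_{1/2}^2\le C(1+t)^{-\min\{3/2+q^*,\,1\}}\tag{3}$$
if $\|u_0\|_{1/2}$ is small and either $\Omega=0$ or $|\Omega|$ is large. For data small in $H^{1/2}$, their last theorem replaces $1$ by $3$. For $\Omega=0$ and finite energy, that improvement also follows from [20, 17].

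**Finite energy, no rotation.** Wiegner [20] compares $u$ with $e^{t\Delta}u_0$. His theorem and its converses [18, 6, 9] characterize the solutions with $\|u(t)\|_0\asymp t^{-\alpha}$ for $0<\alpha<5/4$. Non-algebraic rates are studied in [8], mainly in two dimensions. At the rate $t^{-5/4}$ the comparison with $e^{t\Delta}u_0$ breaks down. The profile at that rate, and the criterion for faster decay, are due to Fujigaki–Miyakawa [12] and Miyakawa–Schonbek [16].

Faster algebraic decay is obtained by symmetry [5] or on the invariant manifolds of Gallay and Wayne [15]. The latter approach can give arbitrarily large algebraic rates, as explained in the recent account of Brandolese and Pageard [7], who obtain rapid decay by forcing. The classical exponentially decaying flows, with radial vorticity in the plane, have no three-dimensional counterpart [7]. I know of no earlier nonzero, unforced, finite-energy flow on $\mathbb R^3$ with exponential decay.

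**Rotation.** For integrable data and fast rotation, $L^p$ decay estimates are proved in [10, 21, 13], and an asymptotic expansion in [10]. Fujii, Li and Xu [13] also prove matching lower bounds for a specific small datum.

### 1.3. New results

Our first theorem shows that the barrier in Wiegner's theorem disappears once the datum of the linear flow is modified. It assumes nothing about size, localization, low frequencies or the rate of decay.

**Theorem 1.** *Let $\Omega\in\mathbb R$ and $1<p<2$. Let $u$ be a global solution with $u_0\neq0$. Then $u(t)\ne0$ for all $t$, and there are a band-limited $a\in X\setminus\{0\}$ and a constant $C$ such that*
$$\|u(t)-S(t)a\|\le C\|u(t)\|^p\qquad(t\ge0).\tag{4}$$
*In particular, $\|u(t)\|/\|e^{t\Delta}a\|\to1$.*

*There are also constants $\varepsilon_0$ and $C_p$, independent of $\Omega$, with the following property. If $\|u_0\|\le\varepsilon_0$, then (4) holds with $C=C_p\|u_0\|^{2-p}$ for some $a\in X$, not necessarily band-limited.*

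The field $a$ is not unique and may depend on $p$. The error cannot in general be improved to $o(\|u(t)\|^2)$; see Section 7.

Theorem 1 also covers every Leray solution with $\Omega=0$ that satisfies the strong energy inequality, since such a solution is eventually a strong solution in $H^{1/2}$. Because $a$ is band-limited, it can be transported back to time $0$, and the $H^{1/2}$ and $L^2$ norms of $S(t)a$ are comparable. Hence
$$\|u(t)-e^{t\Delta}a\|_{L^2}=O(\|u(t)\|_{L^2}^p)\qquad(t\to\infty),$$
with $a=0$ if $u$ is eventually zero.

For the converse, fix $p\in(1,2)$. Say that a solution $u$ *follows* $a\in X\setminus\{0\}$ if
$$\|u(t)-S(t)a\|=O(\|S(t)a\|^p)\qquad(t\to\infty).$$

**Theorem 2.** *Let $\Omega\in\mathbb R$ and $a\in X\setminus\{0\}$.*

*(a) Some solution on a half-line $[T,\infty)$ follows $a$. One can take $T=0$ if $\|a\|$ is below a threshold depending only on $p$.*

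*(b) If $0\in\operatorname{supp}\hat a$, the data of the global solutions that follow $a$ are dense in $\mathcal G$.*

*(c) The data of nonzero solutions for which $\|u(t)\|$ decays exponentially are dense in $\mathcal G$.*

*(d) For $\Omega=0$, there is a nonzero global solution with $\|u(t)\|_{H^2}\le Ce^{-t}$ whose vorticity is a Schwartz function at every $t>0$.*

By polar coordinates,
$$\|S(t)a\|^2=\int_0^\infty e^{-\lambda t}g(\lambda)\,d\lambda\qquad\text{with }0\le g\in L^1(0,\infty).$$
Every such $g$ comes from a field $\hat a=i\psi(|\xi|)\,e_3\times\xi$. Thus, up to asymptotic equivalence, **the functions $\|u(t)\|^2$, for nonzero solutions on half-lines, are exactly the Laplace transforms of nonzero, nonnegative integrable functions.** For example, each law $\|u(t)\|^2\sim ct^{-\alpha}$ with $c,\alpha>0$ holds on a dense subset of $\mathcal G$. So does $\|u(t)\|^2\sim e^{-\sqrt t}$.

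The third theorem is the sharp form of (3), in terms of the original datum.

**Theorem 3.** *Let $\Omega\in\mathbb R$, and let $u$ be a global solution in $\dot H^{1/2}$, of any size, satisfying (2). Then*
$$\|u(t)\|_{1/2}^2\le C(1+t)^{-\min\{3/2+q^*,\,3\}},\tag{5}$$
*with $C$ depending on $u$. The exponent is optimal for every $q^*$ and every $\Omega$. Moreover:*

*(a) If $q^*<3/2$, then $(2t)^{3/2+q^*}\|u(t)\|_{1/2}^2\to\Gamma(q^*+5/2)\,\ell$.*

*(b) If $q^*>3/2$, then $u\in C([0,\infty);L^2)\cap L^2(0,\infty;L^2)$. Put*
$$\Sigma(t)=\int\Big(u\otimes u-\tfrac13|u|^2I\Big)dx,\qquad M(\tau)=\int_0^\infty e^{i\tau s}\Sigma(s)\,ds,$$
$$V(\omega)=(I-\omega\otimes\omega)\operatorname{Re}M(\Omega\omega_3)\,\omega+\omega\times\big(\operatorname{Im}M(\Omega\omega_3)\,\omega\big).$$
*Then*
$$\lim_{t\to\infty}(4\pi t)^3\|u(t)\|_{1/2}^2=\int_{\mathbb S^2}|V(\omega)|^2\,d\omega.\tag{6}$$

*(c) For $\Omega=0$, the limit (6) vanishes if and only if $\int_0^\infty\Sigma(t)\,dt=0$. For $\Omega\ne0$, it vanishes if and only if $\Sigma(t)=0$ for every $t\ge0$.*

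Estimate (5) and part (a) are the critical-space form of Wiegner's theorem. The formula in (b) is of Fujigaki–Miyakawa type, and the criterion for $\Omega=0$ is that of Miyakawa–Schonbek. The criterion for $\Omega\ne0$ is new. It shows that, under any nonzero rotation, the rate is exactly $t^{-3}$ whenever $q^*>3/2$ and $\int u_0\otimes u_0\,dx$ is not a multiple of the identity.

**Method.** Theorems 1 and 2 combine two classical ideas. One is the Dirichlet quotient, used by Bardos–Tartar [3] and Foias–Saut [11]; see [19] for related frequency concentration results in the whole space. The other is the Lyapunov–Perron method of solving slow modes backward from $t=\infty$.

There is no spectral gap here. However, the nonlinearity decays at twice the logarithmic rate of the solution. We cut the spectrum between these two rates, and we let the cut move with the Dirichlet quotient.

## 2. Preliminaries

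By (1), Plancherel's theorem and Young's inequality in time, $v(t)=S(t)f+\int_0^tS(t-s)g(s)\,ds$ satisfies
$$\|v\|_{L^\infty X}+\|\Lambda v\|_{L^2X}\le C\big(\|f\|+\|\Lambda^{-1}g\|_{L^2X}\big),\tag{7}$$
and $v$ is continuous in $X$ when the right side is finite. The same holds with $L^2$ in place of $X$. By interpolation, the left side controls $\|\Lambda^{1/2}v\|_{L^4X}$.

The fractional Leibniz rule and the embeddings $\dot H^{1/2}\subset L^3$ and $\dot H^1\subset L^6$ give
$$\|fg\|_\sigma\le C_\sigma\big(\|f\|_{\sigma+1/2}\|g\|_1+\|f\|_1\|g\|_{\sigma+1/2}\big)\qquad(\sigma\ge0).\tag{8}$$
For both choices of $X$, it follows that
$$\|\Lambda^{-1}N(u,v)\|\le C\|\Lambda^{1/2}u\|\,\|\Lambda^{1/2}v\|,\tag{9}$$
$$\|N(u)\|\le C\|\Lambda^{1/2}u\|\,\|\Lambda^{3/2}u\|\le C\|u\|\,\|Au\|.\tag{10}$$

The Fujita–Kato theory [2, Chapter 5] rests only on (7)–(9), so it applies uniformly in $\Omega$. Each datum has a unique maximal solution, which continues as long as $\int\|\Lambda^{1/2}u\|^4dt$ is finite. For $t>0$, every $\Lambda^ku$ with $k\ge0$ is continuously differentiable in $X$. By (9),
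$$\tfrac12\tfrac{d}{dt}\|u\|^2=-\big(1+O(\|u\|)\big)\|\Lambda u\|^2 .\tag{11}$$
Hence there is an absolute $\varepsilon_0>0$ such that, if $\|u(t_0)\|\le\varepsilon_0$, then $u$ is global and
$$\tfrac{d}{dt}\|u\|^2\le-\|\Lambda u\|^2\qquad(t>t_0).\tag{12}$$

The next lemma is due to [14] for $\Omega=0$ and $X=\dot H^{1/2}$. We include the proof, based on Calderón's splitting, to cover the other cases.

**Lemma 4.** *Let $u_0\in\mathcal G$. Then $\|u(t)\|\to0$. There are $\delta_0>0$ and $L\ge1$ such that the closed ball of radius $\delta_0$ around $u_0$ lies in $\mathcal G$, and solutions $v,\tilde v$ with data in this ball satisfy*
$$\|v-\tilde v\|_{L^\infty(0,\infty;X)}+\|\Lambda^{-1}(N(v)-N(\tilde v))\|_{L^2(0,\infty;X)}\le L\|v_0-\tilde v_0\|.\tag{13}$$

*Proof.* Given a small $\varepsilon>0$, choose $\rho$ with $\|P_\rho u_0\|_{1/2}\le\varepsilon$. Let $v$ be the solution with datum $P_\rho u_0$, so that $\|v(t)\|_{1/2}\le\varepsilon$. Put $z=u-v$.

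We have $z(0)\in L^2$, and $u\otimes u,\,v\otimes v\in L^2_{\rm loc}L^2$ by (8). So (7) places $z$ in the energy class, and
$$\tfrac12\tfrac d{dt}\|z\|_0^2+\|z\|_1^2\le C\|v\|_{L^3}\|z\|_1^2\le\tfrac12\|z\|_1^2 .$$
Therefore $\int_0^\infty\|z\|_{1/2}^4\,dt\le\|z(0)\|_0^4$, and $\liminf_{t\to\infty}\|u(t)\|_{1/2}\le\varepsilon$. By (12) in $\dot H^{1/2}$, we get $\|u(t)\|_{1/2}\to0$.

If $X=H^{1/2}$, the energy equality gives $u\in L^2(0,\infty;\dot H^1)$. Then $u\otimes u\in L^2(0,\infty;L^2)$ by (8), and
$$\|u(t)\|_0\le\|S(t-T)u(T)\|_0+C\|u\otimes u\|_{L^2(T,\infty;L^2)} .$$
Letting $t\to\infty$ and then $T\to\infty$ gives $\|u(t)\|_0\to0$.

In both cases, (12) now yields $\Lambda^{1/2}u\in L^4(0,\infty;X)$. For any two solutions $v,\tilde v$, (9) and Young's inequality give
$$\tfrac d{dt}\|v-\tilde v\|^2+\|\Lambda(v-\tilde v)\|^2\le C\big(\|\Lambda^{1/2}v\|^4+\|\Lambda^{1/2}\tilde v\|^4\big)\|v-\tilde v\|^2 .$$
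Take $\tilde v=u$. As long as $\|\Lambda^{1/2}(v-u)\|_{L^4(0,t;X)}\le1$, Gronwall's inequality bounds this norm by $C(u)\|v_0-u_0\|$. So for $v_0$ close to $u_0$, the solution $v$ is global, with a uniform bound on $\|\Lambda^{1/2}v\|_{L^4X}$. Gronwall's inequality for $v-\tilde v$, together with (9), gives (13). ∎

We will also use a simple truncation. If $P_{\rho/2}a\ne0$, then $\|S(t)a\|\ge e^{-\rho^2t/4}\|P_{\rho/2}a\|$, and therefore
$$\|S(t)a-S(t)P_\rho a\|\le e^{-\rho^2t}\|a\|=O(\|S(t)a\|^4).\tag{14}$$
In this case a solution follows $a$ if and only if it follows $P_\rho a$.

## 3. Log-convex weights and a moving spectral cut

A *weight with rate $m$* is a function
$$w(t)=\exp\Big(-\int_0^tm(s)\,ds\Big),$$
where $m:(0,\infty)\to(0,\infty)$ is continuous, nonincreasing and integrable near $0$.

**Lemma 5.** *After decreasing the absolute constant $\varepsilon_0$, the following holds. If $0<\|u_0\|\le\varepsilon_0$, there is a weight $w$ with rate $m$ such that, for all $t>0$,*
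$$C^{-1}\|u_0\|\,w(t)\le\|u(t)\|\le C\|u_0\|\,w(t),\qquad\|\Lambda u(t)\|^2\le m(t)\|u(t)\|^2 .$$
*The constant $C$ is absolute.*

*Proof.* Put $h=\|u\|$, and let $[0,t_*)$ be the maximal interval on which $h>0$. On $(0,t_*)$ define
$$\mu=\frac{\|\Lambda u\|^2}{h^2}>0,\qquad D=\frac{\|(A-\mu)u\|}{h}.$$
Then $\mu'=2h^{-2}\langle(A-\mu)u,u'\rangle$. The vector $(A-\mu)u$ is orthogonal to both $u$ and $Ju$. Using (10) and $\|Au\|\le h(D+\mu)$, we obtain
$$\tfrac12\mu'=-D^2+h^{-2}\langle(A-\mu)u,N(u)\rangle\le-D^2+ChD(D+\mu).$$
If $C\varepsilon_0\le1/2$, this gives $\mu'\le Kh^2\mu^2$ with $K=C^2$.

By (12), $(h^2)'\le-h^2\mu$. Hence $(\log\mu+Kh^2)'\le0$, and
$$m:=\mu e^{Kh^2}\ge\mu$$
is nonincreasing. It is integrable near $0$ because $\Lambda u\in L^2_{\rm loc}X$.

By (11),
$$(\log h)'=-\mu+O(h\mu)=-m+O(h\mu).$$
By (12), $h\mu\le-2h'$, so $\int_0^th\mu\,ds\le2\varepsilon_0$. This proves the two-sided bound on $[0,t_*)$. Since $m$ is nonincreasing, the lower bound prevents $h$ from vanishing in finite time. Thus $t_*=\infty$. ∎

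Given $p\in(1,2)$, fix $\kappa$ and $\theta$ with
$$1<p<\kappa<2\theta<2 .$$
For a weight $w$, define the following norms on the time interval $(0,\infty)$:
$$\|v\|_{Y_r}=\|w^{-r}v\|_{L^\infty X}+\|w^{-r}\Lambda v\|_{L^2X},\qquad\|g\|_F=\|w^{-2\theta}\Lambda^{-1}g\|_{L^2X}.$$
Since $w\le1$, we have $\|v\|_{Y_\theta}\le\|v\|_{Y_p}$. By (9) and interpolation,
$$\|N(u,v)\|_F\le C\|u\|_{Y_\theta}\|v\|_{Y_\theta}.\tag{15}$$
Also, since $w'=-mw$,
$$\int_0^\infty m\,w^{2-2\theta}dt\le\frac1{2-2\theta}.\tag{16}$$

Let $\Pi(s)$ be the projection onto frequencies $|\xi|^2<\kappa m(s)$. Define, frequency by frequency,
$$Gg(t)=\int_0^tS(t-s)(1-\Pi(s))g(s)\,ds-\int_t^\infty S(t-s)\Pi(s)g(s)\,ds .$$

**Lemma 6.** *We have $\|Gg\|_{Y_p}\le C_p\|g\|_F$, with $C_p$ independent of $w$ and $\Omega$. The field $Gg(0)$ has frequencies in $|\xi|^2\le\kappa\sup m$. Moreover, $Gg$ is continuous in $X$, and*
$$Gg(t)=S(t)\,Gg(0)+\int_0^tS(t-s)g(s)\,ds.\tag{17}$$

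*Proof.* Put $\lambda=|\xi|^2$.

In the first integral, $s<t$ and $\lambda\ge\kappa m(s)$. Since $m$ is nonincreasing,
$$w(s)/w(t)\le e^{(t-s)m(s)}\le e^{(t-s)\lambda/\kappa}.$$
Using $w(s)^{2\theta}\le w(s)^p$, we get
$$e^{-(t-s)\lambda}\frac{w(s)^{2\theta}}{w(t)^p}\le e^{-(1-p/\kappa)\lambda(t-s)}.$$

In the second integral, $s>t$ and $\lambda<\kappa m(s)$. Now
$$w(s)/w(t)\le e^{-(s-t)m(s)}\le e^{-(s-t)\lambda/\kappa}.$$
Using $w(t)^{-p}\le w(t)^{-2\theta}$, we get
$$e^{(s-t)\lambda}\frac{w(s)^{2\theta}}{w(t)^p}\le e^{-(2\theta/\kappa-1)\lambda(s-t)}.$$

Let $c=\min\{1-p/\kappa,\,2\theta/\kappa-1\}>0$. For all $t\ge0$,
$$w(t)^{-p}|\widehat{Gg}(t,\xi)|\le\int_0^\infty|\xi|e^{-c|\xi|^2|t-s|}\;\frac{|\hat g(s,\xi)|}{|\xi|\,w(s)^{2\theta}}\,ds .$$
The kernel $\tau\mapsto|\xi|e^{-c|\xi|^2|\tau|}$ has $L^2$ norm $c^{-1/2}$ and $L^1$ norm $2/(c|\xi|)$. So the integrals converge absolutely for almost every $\xi$. Young's inequality in time, followed by integration in $\xi$, gives the estimate.

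The frequency support and (17) follow from the definition. Continuity follows from (17) and (7). ∎

## 4. Proof of Theorem 1

First suppose that $\|u_0\|\le\varepsilon_0$, and use the weight of Lemma 5. That lemma and (16) give
$$\|w^{-\theta}u\|_{L^\infty X}\le C\|u_0\|,\qquad\int_0^\infty w^{-2\theta}\|\Lambda u\|^2dt\le C\|u_0\|^2\int_0^\infty m\,w^{2-2\theta}dt\le C_p\|u_0\|^2 .$$
By (15) and Lemma 6, $\|GN(u)\|_{Y_p}\le C_p\|u_0\|^2$. Put
$$a=u_0-GN(u)(0)=u_0+\int_0^\infty S(-s)\Pi(s)N(u(s))\,ds .$$
By (17), $u(t)-S(t)a=GN(u)(t)$. Consequently
$$\|u(t)-S(t)a\|\le C_p\|u_0\|^2w(t)^p\le C_p'\|u_0\|^{2-p}\|u(t)\|^p .$$
This proves the assertion for small data.

In general, Lemma 4 and continuity give a time $t_0$ with $0<\|u(t_0)\|\le\varepsilon_0$. The solution does not vanish before $t_0$ by uniqueness, nor after $t_0$ by Lemma 5. The small-data case gives $b\in X$ with
$$\|u(t)-S(t-t_0)b\|\le C\|u(t)\|^p\qquad(t\ge t_0).$$
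Since $\|u(t)\|\to0$, we have $\|S(t-t_0)b\|\sim\|u(t)\|$. In particular $b\neq0$.

Choose $\rho$ with $P_{\rho/2}b\ne0$, and set $a=S(-t_0)P_\rho b$. By (14), estimate (4) holds for large $t$. It extends to all $t\ge0$ because $\|u\|$ is continuous and positive. ∎

## 5. Proof of Theorem 2

### 5.1. A fixed point, and part (a)

For a given weight, put $[f]=\|S(\cdot)f\|_{Y_\theta}$. By (15) and Lemma 6,
$$\|GN(U,W)\|_{Y_\theta}\le\|GN(U,W)\|_{Y_p}\le C_p\|U\|_{Y_\theta}\|W\|_{Y_\theta}.$$
The contraction principle gives $\varepsilon_1=\varepsilon_1(p)>0$ such that, for $[f]\le\varepsilon_1$, the equation
$$U=S(\cdot)f+GN(U)$$
has a solution $U_f$ with $\|U_f\|_{Y_\theta}\le2[f]$ and $\|U_f-U_{\tilde f}\|_{Y_\theta}\le2[f-\tilde f]$.

By (17), $U_f$ is the global solution with datum $f+\Psi(f)$, where $\Psi(f)=GN(U_f)(0)$. The bilinear estimate gives
$$\|U_f(t)-S(t)f\|\le C_p[f]^2w(t)^p,\tag{18}$$
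$$\|\Psi(f)\|\le C_p[f]^2,\qquad\|\Psi(f)-\Psi(\tilde f)\|\le C_p([f]+[\tilde f])\,[f-\tilde f].\tag{19}$$
None of these constants depends on the weight.

Now let $a=P_\rho a\ne0$, and take
$$w_a(t)=\|S(t)a\|/\|a\| .$$
Its rate is $m=\|\Lambda S(t)a\|^2/\|S(t)a\|^2\le\rho^2$. This rate is nonincreasing, by the computation of $\mu'$ in Lemma 5 with $N=0$. For the weight $w_a$ we have
$$[a]\le C_p\|a\|,\qquad\Psi(f)=P_{2\rho}\Psi(f),\tag{20}$$
by (16) and Lemma 6. Since $w_a(t)\ge e^{-\rho^2t}$, formula (1) also gives
$$[g]\le C_p\|g\|,\qquad\|S(t)g\|\le w_a(t)^4\|g\|\qquad\text{whenever }P_{2\rho}g=0.\tag{21}$$

If $\|a\|$ is small, (18) and (20) show that $U_a$ follows $a$. For a small $a$ that is not band-limited, first truncate using (14). For an arbitrary $a$, apply the result to $S(T)a$ with $T$ large, and translate time. This proves (a).

### 5.2. Density: parts (b) and (c)

**Proposition 7.** *Let $u_0\in\mathcal G$ and $\eta>0$. There are $\rho_0,\varepsilon>0$ with the following property. Suppose that $0<\rho\le\rho_0$, $a=P_\rho a$ and $0<\|a\|\le\varepsilon$. Then there is $b=P_{2\rho}b$ with $\|b\|\le\eta$ such that the solution with datum $u_0+b$ is global and follows $a$.*

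*Proof.* Take $\delta_0$ and $L$ from Lemma 4. Let $0<\delta\le\min\{\eta,\delta_0\}$ be small in terms of $p$ and $L$, as specified below. Choose $T$, and then $\rho_0$, so that
$$\|u(T)\|\le\delta/8,\qquad e^{4\rho_0^2T}\le2,\qquad2\rho_0\sqrt T\,L\le1/8 .$$
Set $\varepsilon=\delta/8$ and $P=P_{2\rho}$. Let $\mathcal B=\{b\in X:\ b=Pb,\ \|b\|\le\delta\}$. For $b\in\mathcal B$, let $v_b$ be the global solution with datum $u_0+b$.

*Low frequencies at time $T$.* Duhamel's formula gives
$$Pv_b(T)=Pu(T)+S(T)b+R(b),\qquad R(b)=P\int_0^TS(T-s)\big(N(v_b)-N(u)\big)ds .$$
Clearly $R(0)=0$. Since $\|Pg\|\le2\rho\|\Lambda^{-1}g\|$, (13) and the Cauchy–Schwarz inequality show that $R$ has Lipschitz constant at most $2\rho\sqrt T\,L\le1/8$.

*The target at time $T$.* Put $a_T=S(T)a$, use the weight $w_{a_T}$, and set
$$f(b)=a_T+(1-P)v_b(T).$$
By (13), (20) and (21),
$$[f(b)]\le C_pL\delta,\qquad[f(b)-f(b')]\le C_pL\|b-b'\| .$$
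Choose $\delta$ so small that $C_pL\delta\le\varepsilon_1$ and that (19) gives
$$\|\Psi(f(b))\|\le\delta/8,\qquad\|\Psi(f(b))-\Psi(f(b'))\|\le\tfrac18\|b-b'\|.$$
This choice does not depend on $T$, $\rho$ or $a$.

*Matching.* The condition $v_b(T)=f(b)+\Psi(f(b))$ is equivalent to
$$b=S(-T)\big(a_T-Pu(T)+\Psi(f(b))-R(b)\big).$$
Each of the four terms in parentheses lies in the range of $P$ and has norm at most $\delta/8$. On that range, $S(-T)$ has norm at most $2$. So the right side maps $\mathcal B$ into itself, with Lipschitz constant at most $1/2$. Let $b$ be its fixed point.

By uniqueness, $v_b(T+t)=U_{f(b)}(t)$. By (18) and (21),
$$\|v_b(T+t)-S(T+t)a\|=O\big(w_{a_T}(t)^p\big)=O\big(\|S(T+t)a\|^p\big).\qquad∎$$

For (b), choose $\rho\le\rho_0$ so small that $\|P_\rho a\|\le\varepsilon$. Since $0\in\operatorname{supp}\hat a$, we have $P_{\rho/2}a\ne0$. Apply Proposition 7 to $P_\rho a$, and use (14).

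For (c), apply Proposition 7 to a small nonzero $a$ with frequencies in $\rho_0/2\le|\xi|\le\rho_0$. The resulting solution $v$ satisfies $\|v(t)\|\sim\|S(t)a\|$, and $0<\|S(t)a\|\le\|a\|e^{-\rho_0^2t/4}$.

### 5.3. Localized vorticity: part (d)

Let $\Omega=0$. We repeat the construction with a fixed smooth cut. Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|^2\le4/3$ and to $0$ for $|\xi|^2\ge5/3$. Let $K_\tau$ be the convolution kernel with multiplier
$$(1-\chi)e^{-\tau|\xi|^2}\quad(\tau>0),\qquad-\chi e^{-\tau|\xi|^2}\quad(\tau<0).$$

For $0<\tau\le1$, $K_\tau$ differs from the heat kernel by a bounded family in the Schwartz space. The families $e^{5\tau/4}K_\tau$ for $\tau\ge1$, and $e^{7\tau/4}K_\tau$ for $\tau<0$, are bounded in the Schwartz space. Hence, for $k\ge0$ and $0<\delta\le1$,
$$I_k(\delta):=\int_{\mathbb R}\min\{e^\tau,e^{2\tau}\}\,\|(1+\delta|x|)^k\nabla K_\tau\|_{L^1}\,d\tau<\infty .$$
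The number $I_0$ does not depend on $\delta$, and $I_k(\delta)\to I_0$ as $\delta\to0$ by dominated convergence.

Take a small nonzero real divergence-free $a$ with $\hat a\in C_c^\infty(\{|\xi|>1\})$, and consider
$$u(t)=e^{t\Delta}a+\int_0^\infty K_{t-s}*N(u(s))\,ds .$$
The space $H^2$ is an algebra, and $e^{t-2s}\le\min\{e^{t-s},e^{2(t-s)}\}$ for $s,t\ge0$. So the bilinear term has norm at most $CI_0$ for the norm $\sup_te^t\|u(t)\|_{H^2}$. The contraction principle gives a fixed point with $\|u(t)\|_{H^2}\le\varepsilon e^{-t}$, where $\varepsilon$ is as small as we wish. It is nonzero because $a\ne0$, and it is a global solution by the computation that gave (17).

The vorticity $\zeta=\operatorname{curl}u$ solves the linear equation
$$\zeta=e^{t\Delta}\operatorname{curl}a+\mathcal L\zeta,\qquad\mathcal L\zeta(t)=\int_0^\infty K_{t-s}*\operatorname{curl}(u\times\zeta)(s)\,ds .$$
Consider the norm $\sup_te^t\|(1+\delta|x|)^k\zeta(t)\|_{L^2}$. It is finite for $e^{t\Delta}\operatorname{curl}a$. We have $\|u(s)\|_{L^\infty}\le C\varepsilon e^{-s}$ and $1+\delta|x|\le(1+\delta|x-y|)(1+\delta|y|)$. So $\mathcal L$ has operator norm at most $C\varepsilon I_k(\delta)$, with $C$ independent of $k$ and $\delta$.

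Fix $\varepsilon$ with $C\varepsilon I_0<1/2$. The case $k=0$ shows that $\zeta$ is given by the Neumann series. For each $k$, that series also converges in the weighted norm once $\delta$ is small. Thus $(1+|x|)^k\zeta(t)\in L^2$ for every $k$. For $t>0$ we also have $\zeta(t)\in H^k$ for every $k$, so $\zeta(t)$ is a Schwartz function. ∎

## 6. Proof of Theorem 3

Here $X=\dot H^{1/2}$. Put $h(t)=\|u(t)\|_{1/2}$ and $2\gamma=q^*+3/2>0$. By (1), (2) and dominated convergence,
$$\|S(t)u_0\|_{1/2}^2=\int_0^\infty e^{-s}\big\|P_{\sqrt{s/(2t)}}\,u_0\big\|_{1/2}^2\,ds\sim\ell\,\Gamma(2\gamma+1)(2t)^{-2\gamma}.\tag{22}$$

Write $d(t)=u(t)-S(t)u_0=d_1(t)+d_2(t)$, where $d_1$ and $d_2$ are the Duhamel integrals over $[0,t/2]$ and $[t/2,t]$. From $\|u\otimes u\|_{-1/2}\le C\|u\|_{L^3}^2\le Ch^2$ and $|\widehat{u\otimes u}|\le\|u\|_0^2$, we get
$$\|S(\tau)N(u)\|_{1/2}\le C\min\{\tau^{-1}h^2,\ \tau^{-3/2}\|u\|_0^2\},\qquad\|S(\tau)N(u)\|_0\le C\tau^{-3/4}h^2.\tag{23}$$
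For large $t$, (7), (9) and (12) give
$$\|d_2(t)\|_{1/2}\le C\Big(\int_{t/2}^th^2\|u\|_{3/2}^2\,ds\Big)^{1/2}\le Ch(t/2)^2.\tag{24}$$
Consequently, for large $t$,
$$\|d(t)\|_{1/2}\le\frac Ct\int_0^{t/2}h(s)^2ds+Ch(t/2)^2.\tag{25}$$

**Step 1: a preliminary rate.** Let $0<\beta<1$ with $\beta\le\gamma$, and put $H(t)=\sup_{s\le t}(1+s)^\beta h(s)$. By Lemma 4, for any $\varepsilon>0$ we have $h\le\varepsilon$ after some time. So (22) and (25) give
$$H(t)\le C_\varepsilon+C_\beta\,\varepsilon H(t).$$
Taking $\varepsilon$ small, we obtain $h(t)\le C(1+t)^{-\beta}$.

**Step 2: estimate (5) and part (a).** If $\gamma<1$, take $\beta=\gamma$. Then (25) gives $\|d(t)\|_{1/2}=o(t^{-\gamma})$.

Suppose that $\gamma\ge1$. By (2), $\|P_\rho u_0\|_{1/2}\le C\rho^2$. Summing over dyadic shells gives $\|P_\rho u_0\|_0\le C\rho^{3/2}$. Hence $u_0\in L^2$ and $\|S(t)u_0\|_0\le C(1+t)^{-3/4}$. Step 1 with $\beta=3/4$, and (23), give
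$$\|d(t)\|_0\le C\int_0^t(t-s)^{-3/4}(1+s)^{-3/2}ds\le C(1+t)^{-3/4}.$$
Thus $u\in L^2L^2$, and $u$ is continuous in $L^2$ by (7) and (8).

Now (23) and (24) yield $\|d(t)\|_{1/2}=O(t^{-3/2})$. In particular $h(t)=O(t^{-1})$. Using (23) and (24) once more,
$$\|d_1(t)\|_{1/2}\le Ct^{-3/2}\|u\|_{L^2L^2}^2,\qquad\|d_2(t)\|_{1/2}=O(t^{-2}),\tag{26}$$
where $C$ is absolute. Together with (22), these estimates prove (5) and (a).

**Step 3: part (b).** If $\gamma>3/2$, both $S(t)u_0$ and $d_2(t)$ are $o(t^{-3/2})$ in $\dot H^{1/2}$. On the plane $\omega^\perp$, the symbol of $e^{s\Omega J}$ is
$$\mathcal R_s(\omega)y=\cos(\Omega\omega_3s)\,y+\sin(\Omega\omega_3s)\,\omega\times y .$$
Apply the isometry $e^{t\Omega J}$ to $d_1(t)$, and replace $\xi$ by $\xi/\sqrt t$. This gives
$$t^3\|d_1(t)\|_{1/2}^2=\int|\xi|^3\bigg|\int_0^{t/2}e^{-(1-s/t)|\xi|^2}\,\mathcal R_s(\omega)(I-\omega\otimes\omega)\,\widehat{u\otimes u}\Big(s,\frac\xi{\sqrt t}\Big)\omega\,ds\bigg|^2d\xi .$$
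The inner integrand is bounded by $e^{-|\xi|^2/2}\|u(s)\|_0^2$. The scalar part of $\int u\otimes u\,dx$ does not contribute in the limit, because $(I-\omega\otimes\omega)\omega=0$. By dominated convergence, the right side tends to
$$(2\pi)^{-3}\int|\xi|^3e^{-2|\xi|^2}|V(\omega)|^2d\xi=(4\pi)^{-3}\int_{\mathbb S^2}|V|^2d\omega .$$

**Step 4: part (c).** The stated conditions clearly imply $V=0$. Conversely, suppose that the limit vanishes. Since $V$ is continuous, $V\equiv0$.

Fix $z\in(0,1/2)$, and put $r=\sqrt{1-z^2}$ and $B=M(\Omega z)$. The complex matrix $B$ is symmetric and traceless. Let
$$\omega=(r\cos\varphi,r\sin\varphi,z),\qquad\nu=(z\cos\varphi,z\sin\varphi,-r)+i(-\sin\varphi,\cos\varphi,0).$$
With the bilinear dot product, $\nu\cdot\omega=0$ and $\nu\times\omega=i\nu$. Therefore $\nu\cdot B\omega=\nu\cdot V(\omega)=0$.

Use the basis $n_\pm=(1,\pm i,0)/2$, $n_3=e_3$, and write $B_{jk}=n_j\cdot Bn_k$. Then
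$$\omega=re^{-i\varphi}n_++re^{i\varphi}n_-+zn_3,\qquad\nu=(z+1)e^{-i\varphi}n_++(z-1)e^{i\varphi}n_--rn_3 .$$
Tracelessness gives $B_{+-}=-B_{33}/4$. Expanding, we find for every $\varphi$ that
$$\begin{aligned}0={}&r(z+1)B_{++}e^{-2i\varphi}+(z+1)(2z-1)B_{+3}e^{-i\varphi}-\tfrac32rzB_{33}\\&+(z-1)(2z+1)B_{-3}e^{i\varphi}+r(z-1)B_{--}e^{2i\varphi}.\end{aligned}$$
All five scalar factors are nonzero for $0<z<1/2$. Hence $B=0$.

If $\Omega=0$, this says that $M(0)=0$, as required.

If $\Omega\ne0$, then $M$ vanishes on a real interval. Since $\Sigma\in L^1(0,\infty)$, the function $M$ is holomorphic in the upper half-plane and continuous up to the real axis. Schwarz reflection and the identity theorem give $M\equiv0$. By uniqueness of the Fourier transform and continuity, $\Sigma\equiv0$.

**Step 5: optimality.** For any $q^*>-3/2$ and $\delta>0$, the real divergence-free datum
$$\hat u_0(\xi)=i\delta\,|\xi|^{q^*-3/2}\,(e_3\times\xi)\,\mathbf 1_{|\xi|\le1}\tag{27}$$
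satisfies (2). It belongs to $\mathcal G$ when $\delta$ is small. For $q^*<3/2$, optimality follows from (a).

Let $q^*\ge3/2$. We use (23), the Hardy–Littlewood–Sobolev inequality in time, the bound $h^2\le\|u\|_0\|u\|_1$, and (12). For small $\delta$ they give
$$\|d\|_{L^2L^2}\le C\|h^2\|_{L^{4/3}}\le C\|u\|_{L^4\dot H^1}\|u\|_{L^2L^2}\le\tfrac12\|u\|_{L^2L^2}.\tag{28}$$
These norms are finite by Step 2. Thus $\|u\|_{L^2L^2}\le2\|S(\cdot)u_0\|_{L^2L^2}=O(\delta)$. There are three cases.

- If $q^*=3/2$, then (22) and (26) give $\liminf t^{3/2}h(t)\ge c\delta-C\delta^2>0$.
- If $q^*>3/2$ and $\Omega\ne0$, then $u_0\cdot e_3=0$ implies $\Sigma(0)\ne0$. So the limit (6) is positive.
- If $q^*>3/2$ and $\Omega=0$, then $u\cdot e_3=d\cdot e_3$. By (28), $\int_0^\infty\Sigma_{33}\,dt\le(\frac14-\frac13)\|u\|_{L^2L^2}^2<0$. So the limit (6) is again positive. ∎

## 7. The exponent in Theorem 1 cannot exceed 2

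**Proposition 8.** *Let $\Omega=0$, and let $u$ be the solution with datum (27), where $q^*<3/2$ and $\delta$ is small. No $a\in\dot H^{1/2}$ satisfies $\|u(t)-e^{t\Delta}a\|_{1/2}=o(\|u(t)\|_{1/2}^2)$.*

*Proof.* Put $U_\lambda(t,x)=\lambda^{1+2\gamma}u(\lambda^2t,\lambda x)$, with $2\gamma=q^*+3/2$. By Step 2 above, $\|u(t)-e^{t\Delta}u_0\|_{1/2}=o(t^{-\gamma})$. Hence $U_\lambda\to U$ in $C([1,2];\dot H^{1/2})$ as $\lambda\to\infty$, where
$$\hat U=i\delta\,e^{-t|\xi|^2}|\xi|^{q^*-3/2}\,e_3\times\xi .$$
The rescaled equation is
$$N(U_\lambda)=\lambda^{2\gamma}(\partial_t-\Delta)U_\lambda .$$
If $a$ existed, $U_\lambda$ would differ from a solution of the heat equation by $o(\lambda^{-2\gamma})$ in $C([1,2];\dot H^{1/2})$. Passing to the limit in distributions would give $N(U)=0$.

However, $U=\phi(t,|x|)\,e_3\times x$ for a real function $\phi$, so $(U\cdot\nabla)U=-\phi^2\,(x_1,x_2,0)$. This field is curl-free only if $\partial_3(\phi^2)=0$. That is impossible for a nonzero $U(t)\in L^3$. ∎

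The endpoint $p=2$ in Theorem 1 is left open.
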